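\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}

\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\seg}{seg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof of the Logarithmic Approximation\\ for the Art Gallery Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Point Guard Art Gallery} problem is to find the fewest points of a polygon that together see all of it.
Bonnet and Miltzow showed that it has a randomized polynomial-time $O(\log \OPT)$-approximation on simple polygons with integer vertices in general position.
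Their work lies in proving that guards can be moved to a fine grid at the cost of a constant factor, after which an algorithm of Efrat and Har-Peled applies.
We give a short proof of this fact under the same assumptions, with the factor~$5$.
The idea is to look from the guarded point towards the guard, which reduces the geometry to estimating one $2\times 2$ determinant.
\end{abstract}

\section{Introduction}

Let $\Pol$ be a closed polygon with $n$ vertices.
A point $x\in\Pol$ \emph{sees} a point $y\in\Pol$ if the segment joining them stays in $\Pol$.
A \emph{guard set} is a finite subset of $\Pol$ whose points together see all of $\Pol$.
The \textsc{Point Guard Art Gallery} problem is to find a guard set of the smallest possible size, which we denote by $\OPT$.
The vertices form a guard set, so $\OPT\leq n$.
For the classical theory we refer to O'Rourke's book~\cite{ORourke}.

On the side of lower bounds, the problem is APX-hard~\cite{ESW} and $\exists\mathbb{R}$-complete~\cite{AAM} already for simple polygons.
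On the algorithmic side, much depends on where guards may stand.
Ghosh~\cite{Ghosh} gave an $O(\log n)$-approximation for guards at vertices, and King and Kirkpatrick~\cite{KK} gave an $O(\log\log\OPT)$-approximation for guards on the boundary.
Efrat and Har-Peled~\cite{EH} obtained a logarithmic ratio for guards on a grid, which may be exponentially fine.
They use iterative reweighting~\cite{Clarkson,BG} and the bounded VC-dimension of visibility regions~\cite{Valtr}.

For unrestricted guards, the difficulty is to find a finite set of positions that contains a good solution.
Deshpande, Kim, Demaine and Sarma~\cite{DKDS} proposed to refine a triangulation until the corners of each triangle see everything that is seen from inside it.
Bonnet and Miltzow~\cite{BM} showed that such a triangulation need not exist, and then proved that a fine grid does contain a good solution under the two assumptions below.
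Later papers discretize the problem for randomly perturbed polygons~\cite{DHM}, for vision-stable polygons~\cite{HM} and for a robust notion of visibility~\cite{DFKM}, or leave a small fraction of the area unguarded~\cite{Elb}.
We are not aware of another proof of the theorem of~\cite{BM}.

A line through two vertices of $\Pol$ is called an \emph{extension}.
In particular, every edge lies on an extension.

\begin{ass}[integer coordinates]\label{ass:int}
The coordinates of the vertices are integers, written in binary.
\end{ass}

\begin{ass}[general position]\label{ass:gp}
(a) Every extension contains exactly two vertices.
(b) Every point of $\Pol$ that lies on three distinct extensions is a vertex.
\end{ass}

\begin{theorem}[Bonnet and Miltzow~\cite{BM}]\label{thm:main}
For simple polygons that satisfy Assumptions~\ref{ass:int} and~\ref{ass:gp}, a guard set of size $O(\OPT\log\OPT)$ can be computed by a randomized algorithm in expected time polynomial in the length of the input.
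\end{theorem}

Logarithms inside $O(\cdot)$ are understood to be at least $1$.
Let $M$ be the largest absolute value of a vertex coordinate, and put
\[
L=4M \qquad\text{and}\qquad \Gamma=\Pol\cap L^{-7}\Z^2 .
\]
Then $L\geq 4$, the diameter of $\Pol$ is at most $L$, and all vertices belong to $\Gamma$.
Our contribution is a short proof of the following lemma.

\begin{lemma}[Global Visibility Containment]\label{lem:global}
Let $\Pol$ be a polygon, possibly with holes, that satisfies Assumptions~\ref{ass:int} and~\ref{ass:gp}.
For every guard set $S$ there is a guard set $G\subseteq\Gamma$ with $|G|\leq 5|S|$.
\end{lemma}

The arXiv version of~\cite{BM} has the factor $9$ and the grid spacing $(20M)^{-11}$.
Exactly as in that paper, we pass from the lemma to the theorem by the following result, which makes no claim about guards off the grid.

\begin{theorem}[Efrat and Har-Peled~\cite{EH}]\label{thm:EH}
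Let $\Pol$ be a simple polygon with $n$ vertices, and consider a square grid of spacing $w$ that contains a guard set of $\Pol$.
Let $k$ be the smallest size of a guard set in the grid, and let $\Delta=\diam(\Pol)/w$.
A randomized algorithm finds a guard set of $O(k\log k)$ grid points in expected time $O(nk^2\log k\,\log(nk)\log^2\Delta)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:EH} to $\Gamma$.
Lemma~\ref{lem:global} gives $k\leq 5\,\OPT\leq 5n$, so the output has size $O(\OPT\log\OPT)$.
Since $\Delta\leq L^8$, the expected number of arithmetic operations is polynomial in $n$ and $\log M$.

As noted in~\cite{BM}, counting bit operations costs only a polynomial factor.
Indeed, each round of the algorithm samples guards from $\Gamma$, looks for a point that they miss, and may double the implicitly stored weights of the grid points that see it.
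Every point it constructs arises from grid points and vertices by a bounded number of line intersections and averages.
Every weight is a power of two whose exponent is at most the number of rounds.
So all numbers have polynomial length.
\end{proof}

The usual truncation and repetition make the running time polynomial in the worst case, with exponentially small probability of failure.

\paragraph*{Relation to earlier proofs.}
Replacing a guard by the corners of a triangle around it is the idea of Deshpande et al.~\cite{DKDS}.
Adding one vertex for each of at most two nearby extensions is the idea of Bonnet and Miltzow~\cite{BM}.
Our Lemmas~\ref{lem:sep} and~\ref{lem:close} are streamlined forms of their distance bounds and of their lemma that no three bad regions meet.
Turning a line of sight until it hits a vertex (Lemma~\ref{lem:turn}) is a standard step in visibility arguments.

What is new is the proof that the replacement works, Lemma~\ref{lem:local}.
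In~\cite{BM} this is the bulk of the paper.
The visibility region of a guard is cut into cones, and each cone is covered by the partly obstructed cones of surrounding grid points.
That requires two kinds of bad regions, estimates on blocking and on diverging rays, and separate cases for guards near edges and near vertices.
None of these is needed here, and we use no lemma of~\cite{BM}.

\paragraph*{Organization.}
Section~\ref{sec:overview} explains the idea.
Section~\ref{sec:proofs} proves Lemma~\ref{lem:global} from first principles.
Section~\ref{sec:conclusion} records what remains open.

\section{Proof Overview}\label{sec:overview}

Put a guard $x$ in a tiny triangle $T(x)\subseteq\Pol$ with corners on the grid, and let $p$ be a point seen by $x$.
We would like $p$ to see a corner of $T(x)$.
This can fail, because $p$ may look at $x$ through a slit that is even narrower than the triangle, as in Figure~\ref{fig:slit}.
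The counterexample in~\cite{BM} rests on this effect.

Seen from $p$, however, the failure supplies its own remedy.
Turn the line of sight from $x$ towards a corner on its left, and then towards a corner on its right.
If neither corner is visible, we run into two vertices $r_1$ and $r_2$, and \emph{$p$ sees both of them}.
Both lie very near the line through $p$ and $x$, yet they are at distance at least $1$ from each other.
So their extension passes very near $x$.

It therefore suffices to guard one vertex on every extension that passes very near $x$.
By integrality all these extensions have a common point, and by general position two vertices are then enough.
With the three corners, this makes five guards.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[yscale=1.4,dot/.style={circle,fill,inner sep=1.2pt}]
  \fill[yellow!25] (0,0)--(8.893,0.356)--(9,0)--(8.766,-0.351)--cycle;
  \filldraw[fill=black!25,thick] (2.5,1.25)--(3,0.12)--(3.5,1.25);
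  \filldraw[fill=black!25,thick] (5.5,-1.25)--(6,-0.24)--(6.5,-1.25);
  \draw[blue,thick] (8.7,1)--(8.4,-0.9)--(10.1,-1.05)--cycle;
  \draw (8.7,1)--(9,0)--(8.4,-0.9);
  \draw (8.893,0.356)--(0,0)--(8.766,-0.351);
  \draw[dotted] (0,0)--(10.8,0);
  \draw[dashed] (0,0.48)--(10.8,-0.816) node[right] {$\ell(r_1,r_2)$};
  \node[dot,label=left:$p$] at (0,0) {};
  \node[dot,label=below right:$x$] at (9,0) {};
  \node[dot] at (3,0.12) {};  \node at (3.45,0.36) {$r_1$};
  \node[dot] at (6,-0.24) {}; \node at (5.55,-0.48) {$r_2$};
  \node[dot] at (8.893,0.356) {};  \node at (8.3,0.52) {$y_1$};
  \node[dot] at (8.766,-0.351) {}; \node at (9.08,-0.44) {$y_2$};
  \node[dot,label=above:$c_1$] at (8.7,1) {};
  \node[dot,label=below:$c_2$] at (8.4,-0.9) {};
  \node[dot] at (10.1,-1.05) {};
  \node[blue] at (9.75,0.6) {$T(x)$};
\end{tikzpicture}
\caption{The point $p$ sees $x$ but no corner of $T(x)$. Then it sees two vertices whose extension passes near $x$. The gray spikes are outside $\Pol$, and the triangle is greatly enlarged.}
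\label{fig:slit}
\end{figure}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

We write $\seg(x,y)$ for the closed segment from $x$ to $y$, and $\ell(x,y)$ for the line through two distinct points.
The vector $a$ turned by a right angle is $a^\perp$.
Since $\Pol$ is closed, the points seen by a given point form a closed set.

The extension through vertices $v$ and $w$ has an equation
\begin{equation}\label{eq:line}
a\cdot y=b\qquad\text{with } a\in\Z^2,\quad b\in\Z,\quad 0<\|a\|\leq L,
\end{equation}
namely for $a=(w-v)^\perp$ and $b=a\cdot v$.
We call an extension \emph{close to} a point $x$ if its distance from $x$ is at most $L^{-4}$.

\subsection{Consequences of Integer Coordinates}

\begin{lemma}[Separation]\label{lem:sep}
Let $q$ be a positive integer, let $z\in q^{-1}\Z^2$, and let $X$ be an extension or $\Pol$ itself.
If $\dist(z,X)<1/(qL)$, then $z\in X$.
\end{lemma}

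\begin{proof}
The distance from $z$ to the extension~\eqref{eq:line} is $|a\cdot z-b|/\|a\|$.
The numerator is a multiple of $1/q$, so the distance is zero or at least $1/(qL)$.

Now suppose that $z\notin\Pol$, and consider a point of $\Pol$ nearest to $z$.
If it is a vertex, then $\dist(z,\Pol)\geq 1/q$.
Otherwise it is the foot of the perpendicular from $z$ to an edge, and the bound for extensions applies.
\end{proof}

\begin{lemma}[Close Extensions]\label{lem:close}
For every $x\in\Pol$ there is a set $R(x)$ of at most two vertices such that every extension close to $x$ contains a vertex of $R(x)$.
\end{lemma}

\begin{proof}
If at most two extensions are close to $x$, choose one vertex on each.
So assume that there are at least three.
Fix two of them, $\ell_1$ and $\ell_2$, with equations $a_i\cdot y=b_i$ as in~\eqref{eq:line}.
They are not parallel, since otherwise a vertex on $\ell_1$ would have distance in $(0,2L^{-4}]$ from $\ell_2$, contrary to Lemma~\ref{lem:sep} with $q=1$.

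Let $z$ be their common point, and let $q=|\det(a_1,a_2)|$.
Then $1\leq q\leq L^2$, and $z\in q^{-1}\Z^2$ by Cramer's rule.
The vector $u=z-x$ satisfies $|a_i\cdot u|=\|a_i\|\dist(x,\ell_i)\leq L^{-3}$.
By Cramer's rule again,
\[
\|u\|=\frac{\bigl\|(a_1\cdot u)\,a_2^\perp-(a_2\cdot u)\,a_1^\perp\bigr\|}{q}\leq\frac{2}{qL^2}.
\]
If $X$ is $\Pol$ or any extension close to $x$, it follows that
\[
\dist(z,X)\leq\|u\|+L^{-4}\leq\frac{3}{qL^2}<\frac{1}{qL},
\]
and so $z\in X$ by Lemma~\ref{lem:sep}.
Thus $z$ lies in $\Pol$ and on all extensions close to $x$.
By Assumption~\ref{ass:gp}(b) it is a vertex, and we take $R(x)=\{z\}$.
\end{proof}

\subsection{Surrounding Triangles}

\begin{lemma}[Surrounding Triangle]\label{lem:tri}
Every $x\in\Pol$ lies in a closed triangle $T(x)\subseteq\Pol$ of diameter at most $L^{-6}$ whose corners belong to $\Gamma$.
\end{lemma}

\begin{proof}
Triangulate $\Pol$ by diagonals, and let $uvw$ be a triangle that contains $x$.
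Put $N=L^7$.
Equally spaced lines parallel to the sides cut $uvw$ into $N^2$ congruent triangles of diameter at most $L/N=L^{-6}$.
Their corners are the points $(iu+jv+kw)/N$ for nonnegative integers with $i+j+k=N$, and these belong to $\Gamma$.
Let $T(x)$ be one of the small triangles containing $x$.
\end{proof}

\subsection{Local Visibility Containment}

\begin{lemma}[Turning a Line of Sight]\label{lem:turn}
Let $\seg(x,c)\subseteq\Pol$, and let $p$ be an interior point of $\Pol$ that sees $x$ but not $c$.
Then $p$ sees a point $y\in\seg(x,c)$ such that $\seg(p,y)$ contains a vertex.
\end{lemma}

\begin{proof}
Among the points of $\seg(x,c)$ seen by $p$, let $y$ be the one nearest to $c$.
Then $y\neq c$.
Suppose that $\seg(p,y)$ contains no vertex.
This segment cannot cross an edge, because it lies in $\Pol$.
It cannot run along an edge either, because it starts in the interior and would have to pass an endpoint of that edge.
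So it meets the boundary of $\Pol$ at most in $y$.

Hence a sufficiently thin open convex neighborhood $K$ of $\seg(p,y)$ contains no vertex and meets at most one edge.
The set $K\cap\Pol$ is then $K$ or the intersection of $K$ with a half-plane, so it is convex.
Therefore $p$ sees all points of $\seg(y,c)$ sufficiently near $y$, which contradicts the choice of $y$.
\end{proof}

\begin{lemma}[Local Visibility Containment]\label{lem:local}
Let $x\in\Pol$ see an interior point $p\neq x$ of $\Pol$, and suppose that $\ell(x,p)$ contains no vertex.
Then $p$ sees a corner of $T(x)$ or a vertex of $R(x)$.
\end{lemma}

\begin{proof}
Suppose that $p$ sees no corner of $T(x)$; see Figure~\ref{fig:slit}.
Choose Cartesian coordinates in which $x$ is the origin and $\ell(x,p)$ is the horizontal axis.
Since $T(x)$ contains the origin, it has a corner $c_1$ on or above the axis and a corner $c_2$ on or below it.
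For $i=1,2$, Lemma~\ref{lem:turn} gives a point $y_i\in\seg(x,c_i)$ seen by $p$, and a vertex $r_i=(s_i,t_i)$ on $\seg(p,y_i)$.
In particular, $p$ sees $r_1$ and $r_2$.

We have $|s_i|\leq\diam(\Pol)\leq L$.
Since $p$ has height $0$ and $\|y_i\|\leq L^{-6}$, we also have
\[
-L^{-6}\leq t_2\leq 0\leq t_1\leq L^{-6}.
\]
No vertex lies on the axis, so $t_2<0<t_1$.
Thus $r_1$ and $r_2$ are distinct vertices, and $\|r_1-r_2\|\geq 1$ by Assumption~\ref{ass:int}.
Consequently
\[
\dist\bigl(x,\ell(r_1,r_2)\bigr)=\frac{|s_1t_2-s_2t_1|}{\|r_1-r_2\|}\leq 2L^{-5}\leq L^{-4}.
\]
So the extension $\ell(r_1,r_2)$ is close to $x$ and contains a vertex of $R(x)$.
By Assumption~\ref{ass:gp}(a) this vertex is $r_1$ or $r_2$, and $p$ sees it.
\end{proof}

\subsection{Global Visibility Containment}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
Form $G$ from $S$ as follows.
Keep every guard that is a vertex.
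Replace every other guard $x$ by the three corners of $T(x)$ and the vertices of $R(x)$.
Then $G\subseteq\Gamma$ and $|G|\leq 5|S|$.

Let $Z$ be the union of the boundary of $\Pol$ and of all lines through a replaced guard and a vertex.
Take $p\in\Pol\setminus Z$ and a guard $x\in S$ that sees $p$.
If $x$ was kept, then $G$ sees $p$.
If $x$ was replaced, then $p\notin Z$ gives the hypotheses of Lemma~\ref{lem:local}, and again $G$ sees $p$.

Finally, $Z$ is contained in finitely many lines, so $\Pol\setminus Z$ is dense in $\Pol$.
The set of points seen by the finite set $G$ is closed, and therefore it is all of $\Pol$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reproved the approximation theorem of Bonnet and Miltzow by showing that five grid points can take the place of any guard.
Each half of Assumption~\ref{ass:gp} is used exactly once: part~(b) at the end of Lemma~\ref{lem:close}, and part~(a) at the end of Lemma~\ref{lem:local}.
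If part~(b) is relaxed to allow up to $d\geq 2$ extensions through a point of $\Pol$ that is not a vertex, the same proof gives $|R(x)|\leq d$ and the factor $d+3$.
We do not settle the question, raised in~\cite{BM}, of whether general position can be dropped altogether.

\begin{thebibliography}{99}

\bibitem{AAM}
M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow.
The art gallery problem is $\exists\mathbb{R}$-complete.
\emph{J. ACM}, 69(1):4:1--4:70, 2022.

\bibitem{BM}
\'E.~Bonnet and T.~Miltzow.
An approximation algorithm for the art gallery problem.
In \emph{SoCG 2017}, LIPIcs 77, pages 20:1--20:15, 2017.
Full version: arXiv:1607.05527.

\bibitem{BG}
H.~Br\"onnimann and M.~T. Goodrich.
Almost optimal set covers in finite VC-dimension.
\emph{Discrete Comput. Geom.}, 14:463--479, 1995.

\bibitem{Clarkson}
K.~L. Clarkson.
Algorithms for polytope covering and approximation.
In \emph{WADS 1993}, LNCS 709, pages 246--252, 1993.

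\bibitem{DFKM}
R.~Das, O.~Filtser, M.~J. Katz, and J.~S.~B. Mitchell.
Robustly guarding polygons.
In \emph{SoCG 2024}, LIPIcs 293, 2024. arXiv:2403.11861.

\bibitem{DKDS}
A.~Deshpande, T.~Kim, E.~D. Demaine, and S.~E. Sarma.
A pseudopolynomial time $O(\log n)$-approximation algorithm for art gallery problems.
In \emph{WADS 2007}, LNCS 4619, pages 163--174, 2007.

\bibitem{DHM}
M.~G. Dobbins, A.~Holmsen, and T.~Miltzow.
Smoothed analysis of the art gallery problem.
arXiv:1811.01177, 2018.

\bibitem{EH}
A.~Efrat and S.~Har-Peled.
Guarding galleries and terrains.
\emph{Inf. Process. Lett.}, 100(6):238--245, 2006.

\bibitem{ESW}
S.~Eidenbenz, C.~Stamm, and P.~Widmayer.
Inapproximability results for guarding polygons and terrains.
\emph{Algorithmica}, 31(1):79--113, 2001.

\bibitem{Elb}
K.~Elbassioni.
A deterministic bicriteria approximation algorithm for the art gallery problem.
arXiv:2512.23297, 2025.

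\bibitem{Ghosh}
S.~K. Ghosh.
Approximation algorithms for art gallery problems in polygons.
\emph{Discrete Appl. Math.}, 158:718--722, 2010.

\bibitem{HM}
S.~B. Hengeveld and T.~Miltzow.
A practical algorithm with performance guarantees for the art gallery problem.
\emph{Discrete Math. Theor. Comput. Sci.}, 25(2), 2023. arXiv:2007.06920.

\bibitem{KK}
J.~King and D.~Kirkpatrick.
Improved approximation for guarding simple galleries from the perimeter.
\emph{Discrete Comput. Geom.}, 46(2):252--269, 2011.

\bibitem{ORourke}
J.~O'Rourke.
\emph{Art Gallery Theorems and Algorithms}.
Oxford University Press, 1987.

\bibitem{Valtr}
P.~Valtr.
Guarding galleries where no point sees a small area.
\emph{Israel J. Math.}, 104:1--16, 1998.

\end{thebibliography}
\end{document}
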